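# Existence of optimal contracts beyond hidden drift: a revelation principle in continuous time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a continuous-time principal–agent problem in which the agent controls the drift and the volatility of the output, steers a hidden state, and privately observes an initial type and a Brownian signal. We prove that an optimal contract exists in a class of randomised direct mechanisms driven by martingale measures, even under constraints. We then show that the outcomes of these mechanisms are exactly the limits of approximate equilibria of ordinary, non-randomised contracts with arbitrary communication. If utility is separable and the principal's payoff is verifiable, ordinary contracts guarantee the optimal value, up to any error, against every nearly optimal response. The proofs require neither convexity nor the first-order approach.

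## 1 Introduction

A principal ('she/her') delegates a project to an agent ('he/him') and commits to a contract based on what she observes. In the simplest continuous-time model, he hides only the drift that he gives to the output. In many applications he also chooses the risk of the project, saves in secret, takes actions with lasting effects, or receives news that she does not. Our aim is to prove that optimal contracts exist in a model with all these features, and to determine which contracts must be allowed for this to hold.

The continuous-time theory goes back to Holmström and Milgrom [16]. Following Sannikov [26], Cvitanić, Possamaï and Touzi [10] reduced the principal's problem to the control of the agent's continuation utility. The resulting Hamilton–Jacobi–Bellman equation is degenerate, and its regularity is known only in special cases. Recent examples are Chen, Qian and Qiao [7], Qian and Qiao [25], and Bovo, De Angelis and Villeneuve [6]. For volatility control, Chiusolo and Hubert [8] and Chiusolo, Hubert, Possamaï and Touzi [9] show that the principal may dictate the quadratic variation. This reduces her problem but does not produce a maximiser.

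With hidden states or private information, the reduction itself fails, because the two parties disagree about the state after a deviation. One then usually imposes first-order conditions and verifies them model by model, as in Williams [29] and Di Tella and Sannikov [11]. Bloedel, Krishna and Strulovici [5] show how sensitive the conclusions can be to the set of admissible reports. Recent progress includes Sung, Zhang and Zhu [27], on hidden consumption under concavity conditions, and Alvarez, Ekren and Huang [1], on adverse selection with two types.

In static models there is a general answer. Myerson's revelation principle [24] reduces the problem to truthful and obedient mechanisms, and Kadan, Reny and Swinkels [17] prove that an optimal randomised mechanism exists. Tian [28] gives a recent dynamic revelation principle in discrete time. In continuous time, compactness arguments appear in Alvarez and Nadtochiy [2] and Djete [12]. The closest work is that of Kršek and Possamaï [19], who introduced martingale measures into the problem. For drift control, they obtain a maximiser among contracts whose sensitivity satisfies a prescribed moment bound. They leave open volatility control, controlled discounting, and the approximation of relaxed contracts by ordinary ones.

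We prove a continuous-time counterpart of the static theory.

1. **Existence** (Theorem 4.2). An optimal direct mechanism exists with volatility control, hidden states, persistent private information, adverse selection and running payments, under any family of lower-semicontinuous constraints.
2. **Revelation principle** (Theorem 4.5). The outcomes of feasible direct mechanisms are exactly the limits of approximate equilibria of ordinary contracts. In particular, the relaxed and ordinary problems have the same value.
3. **Robust implementation** (Theorem 4.7). In the separable case, ordinary contracts secure this value up to any error, with exact participation and no favourable tie-breaking.

To our knowledge, no general existence theorem was available for volatility control, hidden states or persistent private information. The optimal mechanism is in general relaxed, and Section 5.3 shows that this is unavoidable. We treat one agent, finitely many initial types, payments bounded from below, and bounded Lipschitz coefficients.

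The main difficulty is that the agent's best payoff from deviating must pass to the limit in both directions. Existence needs lower semicontinuity, which we obtain by a backward induction that depends only on the law of the mechanism. Approximation needs the reverse inequality, although an agent facing a rapidly switching contract has more information than in the limit. We couple each of his strategies with a delayed deviation against the relaxed mechanism.

Several ingredients are borrowed. Relaxed controls and chattering come from [14, 15], and the forcing of volatility from [8, 9]. Our treatment of reports adapts the inconspicuous insider strategy of Kyle [20] and Back [3]. The use of conditional independence to identify limits of approximate equilibria is in the spirit of Lacker [21]. Profit sharing as a way to repair approximate incentives is known in static problems [13, 23].

Section 2 collects preliminaries. Sections 3 and 4 treat the agent's and the principal's problems, and Section 5 contains examples. The technical proofs are in the appendices.

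**Notations.** The horizon $T>0$ is fixed. We write $\mathcal C^j$ for the continuous paths $[0,T]\to\mathbb R^j$, with supremum norm $\|\cdot\|$, and $\nu[f]:=\int f\,d\nu$. Filtrations satisfy the usual conditions, and $\mathcal G_{0-}$ is trivial. Controls that agree $dt\otimes d\mathbb P$-a.e. are identified, so progressive controls may be taken predictable. The symbol $\mathcal E(\cdot)$ denotes the terminal value of the stochastic exponential, and $C$ a generic constant.

## 2 Preliminaries

Let $U$ be a compact metric space and $m$ a predictable process of probability measures on $U$.

**Definition 2.1.** A $d$-dimensional *martingale measure with intensity $m$* is a family of continuous $\mathbb R^d$-valued martingales $M(\Delta)$, null at $0$ and indexed by the Borel sets $\Delta\subset U$, such that
$$[M^i(\Delta),M^j(\Delta')]_t=\mathbf 1_{\{i=j\}}\int_0^t m_s(\Delta\cap\Delta')\,ds .$$

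For bounded predictable $f$, the integral $\iint f_t(u)\cdot M(du,dt)$ is a continuous martingale with quadratic variation $\iint|f_t(u)|^2m_t(du)dt$. After the associated Girsanov change of measure, $M(du,dt)-f_t(u)m_t(du)dt$ is a martingale measure with intensity $m$. See [15] and [19, Section 2]. We write $M(\varphi)$ for the integral of a function $\varphi$ of $u$ alone.

We use Karandikar's theorem [18]. There are Borel functionals of paths which, on any filtered probability space, compute $[X]$ and $\int H_-\,dX$ almost surely for every continuous semimartingale $X$ and càdlàg adapted $H$. We also need the following consequence of Lusin's theorem.

**Lemma 2.2.** *Let $\mathfrak m$ be a probability measure on a Polish space and $\phi$ a real Borel function. Suppose that the laws of $\zeta_n$ and $\zeta_n'$ have densities bounded in $L^2(\mathfrak m)$. If $\operatorname{dist}(\zeta_n,\zeta_n')\mathbf 1_{E_n}\to0$ in probability for some events $E_n$, then $(\phi(\zeta_n)-\phi(\zeta_n'))\mathbf 1_{E_n}\to0$ in probability.*

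*Proof.* The function $\phi$ is uniformly continuous on a compact set whose complement has measure at most $\varepsilon$. Both variables lie in this set with probability at least $1-C\sqrt\varepsilon$. ∎

## 3 The agent's problem

### 3.1 The model

The state $Z=(X,B,S)$ consists of the public output $X\in\mathbb R^d$, a private signal $B\in\mathbb R^{d'}$ and a hidden state $S\in\mathbb R^{d''}$. Here $d\ge1$ and $d',d''\ge0$, and we set $\mathcal C:=\mathcal C^{d+d'+d''}$. The agent also knows his type $\theta$. It belongs to a finite set $\Theta$, has prior probability $\varpi_\theta>0$, and has reservation utility $r_\theta$.

A decision is a point $u=(\gamma,\pi,a)$ of $U:=\Gamma\times\Pi\times A$, a product of compact metric spaces with the maximum metric. The agent chooses the volatility action $\gamma$ and the hidden action $a$. The component $\pi$ is a running payment, and a fixed $\pi_\circ\in\Pi$ stands for no payment. The terminal payment $\xi$ lies in $\Xi$, which is either $[0,1]$ or $[0,\infty)$. With $(W,B)$ a standard Brownian motion and $Z_0=(x_0,0,0)$, the dynamics are
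$$dX_t=\sigma(t,X,\gamma_t)\big(\lambda_\theta(t,Z,u_t)\,dt+dW_t\big),\qquad dS_t=\mu_\theta(t,Z,u_t)\,dt. \tag{3.1}$$
The agent receives $G_\theta(Z,\xi)$ and the principal receives $F_\theta(Z,\xi)$. The following two assumptions hold throughout.

**Assumption 3.1.** (i) Each $f\in\{\sigma,\lambda_\theta,\mu_\theta\}$ is bounded and, for a modulus of continuity $\upsilon$,
$$|f(t,z,u)-f(t',z',u')|\le C\|z_{\cdot\wedge t}-z'_{\cdot\wedge t'}\|+\upsilon\big(|t-t'|+\operatorname{dist}(u,u')\big).$$
(ii) The $d\times d$ matrix $\sigma$ is invertible, and $\gamma\mapsto\sigma\sigma^\top(t,x,\gamma)$ is injective for every $(t,x)$.

**Assumption 3.2.** The functions $G_\theta$ and $F_\theta$ are continuous on $\mathcal C\times\Xi$, and $G_\theta$ is non-decreasing in $\xi$. For some $p>1$ and $q\ge1$,
$$|G_\theta|\le C(1+\|z\|^q+\xi),\qquad -C(1+\|z\|^q+\xi^p)\le F_\theta\le C(1+\|z\|^q)-\xi^p/C .$$

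**Remark 3.3.** The variable $\xi$ is an index of payment. If $\Xi=[0,\infty)$, one may take the utility of the lump sum, set to zero at the limited-liability bound. The last inequality then expresses risk aversion. If $\Xi=[0,1]$, the monetary payment $\xi\ell(X)$ encodes a cap $\ell(X)$, and the bounds amount to polynomial growth. Running costs and discount factors are coordinates of $S$.

### 3.2 Ordinary contracts

**Definition 3.4.** A *contract* $\mathfrak c$ consists of a Euclidean message space, a non-anticipative Borel map $\pi^{\mathfrak c}(t,X,R)\in\Pi$ and a Borel map $\xi^{\mathfrak c}(X,R)\in\Xi$. Here $R$ is a càdlàg path of messages.

A *strategy* of type $\theta$ is a filtered probability space carrying a Brownian motion $(W,B)$, predictable actions $(\gamma,a)$, adapted messages $R$, a stopping time $\rho\le T$, and a solution $Z$ of (3.1). The payments are $\pi_t=\pi^{\mathfrak c}(t,X,R)$ for $t\le\rho$, $\pi_t=\pi_\circ$ for $t>\rho$, and $\xi=\xi^{\mathfrak c}(X,R)\mathbf 1_{\{\rho=T\}}$. The *outcome* is the law of $(Z,\xi)$.

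Contracts are thus deterministic, and messages are unrestricted. The time $\rho$ lets the agent renounce all future payments. This option does not affect his value when there are no running payments.

Let $V^{\rm A}_\theta(\mathfrak c)$ be the supremum of $\mathbb E[G_\theta(Z,\xi)]$ over all strategies. An *$\varepsilon$-equilibrium* is a contract and one strategy per type, whose outcomes satisfy
$$\nu_\theta[\xi^p]<\infty,\qquad \nu_\theta[G_\theta]\ge\max\{r_\theta,V_\theta^{\rm A}(\mathfrak c)\}-\varepsilon,\qquad\theta\in\Theta .$$

The value of an agent who is no longer paid is
$$\Psi_\theta(t,z):=\sup\mathbb E\big[G_\theta(Z^{t,z},0)\big].$$
The supremum is over all *systems* on $[t,T]$, meaning filtered spaces with a Brownian motion and predictable $(\gamma,a)$. The process $Z^{t,z}$ equals $z$ on $[0,t]$ and then follows (3.1) with $\pi=\pi_\circ$.

### 3.3 Direct mechanisms and incentive compatibility

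**Definition 3.5.** A *plan* $\mathfrak p$ is a filtered probability space $(\Omega,\mathbb F,\mathbb Q)$ carrying a $d$-dimensional martingale measure $M$ on $U$ with intensity $m$, a $d'$-dimensional Brownian motion $B$ orthogonal to $M$, and an $\mathcal F_T$-measurable $\xi\in\Xi$. A *direct mechanism* is a family of plans $(\mathfrak p_\theta)_{\theta\in\Theta}$.

The intensity $m$ is the recommendation and $B$ is the reported signal. The filtration may contain lotteries. Given a true type $\theta$, a true signal $B'$, a predictable $A$-valued map $\alpha_t(u)$ and a bounded predictable $\mathbb R^{d'}$-valued $\beta$, define $Z=(X,B',S)$ and $L$ by
$$
\begin{aligned}
dX_t&=\int_U\sigma(t,X,\gamma)\,M(du,dt),\qquad dS_t=\int_U\mu_\theta\big(t,Z,\gamma,\pi,\alpha_t(u)\big)\,m_t(du)dt,\\
L&=\mathcal E\Big(\iint\lambda_\theta\big(t,Z,\gamma,\pi,\alpha_t(u)\big)\cdot M(du,dt)+\int\beta_t\cdot dB_t\Big).
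\end{aligned}\tag{3.2}
$$
These Lipschitz equations have unique strong solutions. The *outcome* is the law of $(Z,\xi)$ under $L\mathbb Q$. We consider two kinds of behaviour.

- *Compliance* means $B'=B$, $\alpha_t(u)=a$ and $\beta=0$.
- For a *deviation*, take the product of the plan with a Wiener space carrying $B'$. A deviation is a triple $(\alpha,\beta,\tau)$ on this space, where $\tau\le T$ is a stopping time. Its payoff is
$$\mathbb E^{\mathbb Q}\Big[L\big(G_\theta(Z,\xi)\mathbf 1_{\{\tau=T\}}+\Psi_\theta(\tau,Z)\mathbf 1_{\{\tau<T\}}\big)\Big].\tag{3.3}$$

Let $D_\theta(\mathfrak p)$ be the supremum of (3.3) over all deviations. The outcome of a mechanism is $\nu=(\nu_\theta)$, where $\nu_\theta$ is the outcome when type $\theta$ complies with $\mathfrak p_\theta$.

**Definition 3.6.** A direct mechanism is *$\varepsilon$-feasible* if, for every $\theta$,
$$\nu_\theta[\xi^p]<\infty,\qquad\nu_\theta[G_\theta]\ge\max\Big\{r_\theta,\ \max_{\theta'}D_\theta(\mathfrak p_{\theta'})\Big\}-\varepsilon .$$
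It is *feasible* if this holds with $\varepsilon=0$.

**Remark 3.7.** A deviating agent announces any type, changes the hidden action, and reports a simulated signal whose drift $\beta$ he steers. A departure from the recommended $\gamma$ changes the quadratic variation. It is therefore seen at once and punished by ending all payments, which is the role of $\tau$. Lemma C.1 shows that steering can approximate truth-telling. Theorem 4.5 shows that no other kind of deviation needs to be considered.

## 4 The principal's problem

Set $J^{\rm P}(\nu):=\sum_\theta\varpi_\theta\nu_\theta[F_\theta]$. Let $V^{\rm P}$ be its supremum over feasible mechanisms and $V^{\rm P}_\varepsilon$ its supremum over $\varepsilon$-equilibria, with $\sup\emptyset=-\infty$.

We say that $\nu^n\to\nu$ *boundedly* if, for every $\theta$, $\nu_\theta^n\to\nu_\theta$ weakly and $\sup_n\nu^n_\theta[\xi^p]<\infty$. Since the coefficients are bounded, the laws of $Z$ under all outcomes are tight and have bounded moments of every order. Bounded convergence therefore implies
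$$\nu^n_\theta[G_\theta]\to\nu_\theta[G_\theta],\qquad\limsup_nJ^{\rm P}(\nu^n)\le J^{\rm P}(\nu).\tag{4.1}$$
If the $p$-th moments of $\xi$ also converge, then $J^{\rm P}(\nu^n)\to J^{\rm P}(\nu)$. By Assumption 3.2, a lower bound on $J^{\rm P}$ gives an upper bound on these moments.

### 4.1 Existence

**Proposition 4.1.** *Consider $\varepsilon_n$-feasible mechanisms with $\varepsilon_n\to0$ and $\sup_{n,\theta}\nu^n_\theta[\xi^p]<\infty$. Along a subsequence, their outcomes converge boundedly to the outcome of a feasible mechanism.*

The proof is in Appendix B. We may impose constraints
$$\sum_\theta\varpi_\theta\,\nu_\theta[g^i_\theta]\le0,\qquad i\in I.\tag{4.2}$$
Here $I$ is an arbitrary set, and each $g_\theta^i:\mathcal C\times\Xi\to\mathbb R\cup\{\infty\}$ is lower-semicontinuous with $g^i_\theta\ge-C_i(1+\|z\|^q+\xi)$.

**Theorem 4.2.** *If some feasible mechanism satisfies (4.2), then $J^{\rm P}$ attains its maximum over all such mechanisms.*

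*Proof.* A maximising sequence has bounded $p$-th moments, so Proposition 4.1 applies. The negative part of each $g^i_\theta$ is uniformly integrable along the sequence, so the limit satisfies (4.2). It is optimal by (4.1). ∎

### 4.2 Comparison of the two formulations

The next two propositions are proved in Appendices B and C respectively.

**Proposition 4.3.** *The outcome of an $\varepsilon$-equilibrium is the outcome of an $\varepsilon$-feasible mechanism.*

**Proposition 4.4.** *Consider any direct mechanism with $\xi\le k$ and outcome $\nu$. There are contracts $\mathfrak c^n$ with $\xi^{\mathfrak c^n}\le k$, and strategies with $\rho=T$ whose outcomes converge weakly to $\nu$, such that*
$$\limsup_nV_\theta^{\rm A}(\mathfrak c^n)\le\max_{\theta'}D_\theta(\mathfrak p_{\theta'}),\qquad\theta\in\Theta.$$
*Each contract reads messages at finitely many dates. It uses none if there is one type and $d'=0$.*

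**Theorem 4.5 (revelation principle).** *For a family $\nu=(\nu_\theta)$ of laws on $\mathcal C\times\Xi$, the following are equivalent.*

*(i) $\nu$ is the outcome of a feasible direct mechanism.*

*(ii) There are $\varepsilon_n$-equilibria, with $\varepsilon_n\to0$, whose outcomes converge boundedly to $\nu$.*

*In (ii), one can require that each $\xi^{\mathfrak c^n}$ is bounded, that $\rho=T$, and that the $p$-th moments of $\xi$ converge. Moreover, $V^{\rm P}=\lim_{\varepsilon\downarrow0}V^{\rm P}_\varepsilon$.*

*Proof.* Propositions 4.3 and 4.1 show that (ii) implies (i).

Assume (i), and replace $\xi$ by $\xi\wedge k$. This does not increase any $D_\theta$. By dominated convergence, the outcomes, the agent's payoffs and the $p$-th moments converge as $k\to\infty$. The truncated mechanisms are thus $\varepsilon_k$-feasible with $\varepsilon_k\to0$. Applying Proposition 4.4 to each and taking a diagonal sequence gives (ii), with the additional properties.

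Along this sequence $J^{\rm P}$ converges, so $V^{\rm P}\le\lim_{\varepsilon\downarrow0} V_\varepsilon^{\rm P}$. If the right-hand side is finite, apply Propositions 4.3 and 4.1 to nearly optimal $\varepsilon_n$-equilibria. Then (4.1) gives the reverse inequality. ∎

In particular, feasible mechanisms exist as soon as some constant payment gives every type a value of at least $r_\theta$.

### 4.3 Robust implementation

In an $\varepsilon$-equilibrium, the principal selects one nearly optimal response. Under the following condition, she does not need this privilege.

**Assumption 4.6.** We have $\Xi=[0,\infty)$ and $G_\theta(z,\xi)=G_\theta(z,0)+\xi$. Moreover, $F_\theta=F(z^\circ,\xi)$ does not depend on $\theta$. Here $z^\circ=(x,s^\circ)$, and $s^\circ$ collects coordinates of $s$ whose drift depends only on $(t,x,\pi)$.

**Theorem 4.7.** *Let Assumption 4.6 hold and $V^{\rm P}>-\infty$. For every $\varepsilon>0$, there are a contract $\mathfrak c$ and $\delta'>0$ such that $r_\theta\le V^{\rm A}_\theta(\mathfrak c)<\infty$ for all $\theta$, and every family of $\delta'$-optimal strategies gives the principal at least $V^{\rm P}-\varepsilon$.*

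*Proof.* We may assume $\varepsilon<1$. Let $\nu$ be an optimal outcome. Take $\varepsilon_n$-equilibria $(\mathfrak c^n,(\mathfrak s_\theta^n))$ converging to $\nu$, with the additional properties in Theorem 4.5.

Choose $\ell$ so large that $\nu_\theta[F]+\ell\ge2$ for all $\theta$, and that $g:=(F(\cdot,0)+\ell)^-$ has expectation at most $\varepsilon$ under every strategy. Set $H:=F+\ell+g$. Then $H(\cdot,0)\ge0$ and $H\le C(1+\|z\|^q)$.

On $\{\rho=T\}$, the process $Z^\circ$ is a function of $(X,R)$. For $\delta\in(0,1)$, we can therefore define a contract $\mathfrak c^{n,\delta}$ by keeping the running payments and replacing $\xi=\xi^{\mathfrak c^n}$ by the smallest non-negative solution of
$$\xi^\delta=\xi+\delta H(Z^\circ,\xi^\delta).$$
This solution exists by the intermediate value theorem and is Borel. It satisfies
$$\xi^\delta\le\xi+C(1+\|Z\|^q),\qquad|\xi^\delta-\xi|\le C\delta(1+\|Z\|^{pq}+\xi^p).$$
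The variables $\xi^p$ are uniformly integrable under $\mathfrak s^n_\theta$. We can thus fix $\delta$ such that, for all $\theta$ and large $n$,
$$\big|\mathbb E^{\mathfrak s^n_\theta}[F(Z^\circ,\xi^\delta)]-\nu_\theta[F]\big|\le\varepsilon.\tag{4.3}$$

The two contracts have the same strategies. Write $J_\theta$ for the agent's payoff, and evaluate $H$ and $F$ at the payment actually made under $\mathfrak c^{n,\delta}$. Since $H(\cdot,0)\geq0$,
$$J_\theta(\mathfrak c^{n,\delta},\mathfrak s)\le J_\theta(\mathfrak c^n,\mathfrak s)+\delta\,\mathbb E^{\mathfrak s}[H],$$
with equality for $\mathfrak s=\mathfrak s^n_\theta$. We also have $J_\theta(\mathfrak c^n,\mathfrak s)\le J_\theta(\mathfrak c^n,\mathfrak s^n_\theta)+\varepsilon_n$. If $\mathfrak s$ is $\delta'$-optimal against $\mathfrak c^{n,\delta}$, it follows that
$$\mathbb E^{\mathfrak s}[H]\ge\mathbb E^{\mathfrak s_\theta^n}[H]-(\varepsilon_n+\delta')/\delta .$$
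Choose $n$ and $\delta'$ with $\varepsilon_n+\delta'\le\varepsilon\delta$. Then (4.3) gives $\mathbb E^{\mathfrak s}[F]\ge\nu_\theta[F]-3\varepsilon$. Finally, $J_\theta(\mathfrak c^{n,\delta},\mathfrak s_\theta^n)\ge r_\theta-\varepsilon_n+\delta\ge r_\theta$, and the agent's value is finite by the bound on $\xi^\delta$. ∎

The conclusion applies in particular to exact best responses, whenever they exist.

## 5 Additional remarks and examples

### 5.1 Models covered

Subject to Assumptions 3.1 and 3.2, the results cover the following situations.

- **Controlled discounting and running payments** [19, Sections 5.2 and 5.6]. The accumulated discount rate and discounted cost are two coordinates of $S$.
- **Hidden portfolio choice.** Suppose $dX=v\cdot(b\,dt+dW)$, with $|v|$ in a compact subinterval of $(0,\infty)$. In law, this is (3.1) with $\gamma=|v|$ and $a=v/|v|$.
- **Hidden savings and lasting effort.** A coordinate of $S$ is the agent's wealth or an average of his past efforts. Both $\lambda_\theta$ and $G_\theta$ may depend on it.
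- **Persistent private information.** The agent's income or productivity is a Lipschitz functional of $B$, such as an Ornstein–Uhlenbeck process.

### 5.2 Volatility control without hidden states

A second-order backward equation was conjectured in [19, Section 5.7] to describe incentive compatibility under relaxed volatility control. For direct mechanisms, a first-order equation with a state constraint suffices. This is the relaxed counterpart of [8, 9].

Suppose that there is one type, $d'=0$, $d''=1$ and $G=\xi-s_T$, and that $\lambda$ and $\mu$ do not depend on $s$. Then $\Psi(t,z)=\psi(t,x)-s_t$ for some function $\psi$. Let $\mathbb P$ be the compliance measure of a plan with $\xi\in L^p(\mathbb P)$, and set $Y_t:=\mathbb E^{\mathbb P}[\xi-S_T+S_t\,|\,\mathcal F_t]$. The Kunita–Watanabe decomposition reads
$$dY_t=\int_U\mu\,m_t(du)dt+\int_U\zeta_t(u)\cdot\big(M(du,dt)-\lambda\,m_t(du)dt\big)+dN_t,$$
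with $N$ orthogonal to $M$. Put $h_t(u,a'):=\zeta_t(u)\cdot\lambda(t,X,\gamma,\pi,a')-\mu(t,X,\gamma,\pi,a')$.

**Proposition 5.1.** *No deviation is profitable if and only if $Y_t\ge\psi(t,X)$ for all $t<T$, and $a$ maximises $h_t(u,\cdot)$ for $m_t(du)\,dt\,d\mathbb P$-almost every $(u,t,\omega)$.*

*Proof.* By Girsanov's theorem, the payoff of $(\alpha,\tau)$ exceeds that of compliance by
$$\mathbb E^{L\mathbb Q}\Big[\int_0^\tau\!\!\int_U\big(h_t(u,\alpha_t(u))-h_t(u,a)\big)m_t(du)dt+\big(\psi(\tau,X)-Y_\tau\big)\mathbf 1_{\{\tau<T\}}\Big].$$
The martingale terms have zero mean because $p>1$ and the densities have moments of all orders. Sufficiency follows. For necessity, first take a measurable maximiser $\alpha$ and $\tau=T$. Then take $\alpha_t(u)=a$ and stop when $Y$ first falls below $\psi-\varepsilon$. ∎

### 5.3 Two limits of the results

**Example 5.2 (relaxation is needed).** Let $A=\{-1,1\}$, $\sigma=1$, $\lambda=0$, $\mu=a$, $\Xi=[0,1]$, $G=\xi$, $r=0$ and $F=-\|s\|$. The plan with $m=\frac12(\delta_{-1}+\delta_1)$ and $\xi=0$ is feasible and yields $0$. Every ordinary strategy has $|\dot S|=1$ and yields strictly less.

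**Example 5.3 (the product structure cannot simply be dropped).** Let $T=1$, $x_0=0$ and $dX=a\,dt+\gamma\,dW$, with $(\gamma,a)$ restricted to $([1,2]\times\{1\})\cup\{(1,0)\}$. The agent receives $\xi-\frac12\int a\,dt$, and $r=0$. The principal receives $X_1-\int(\gamma-1)\,dt-\xi^2$.

With $e:=\mathbb E\int a\,dt$, participation and Jensen's inequality bound her payoff by $e-e^2/4\le3/4$. Equality requires $a\equiv1$, $\gamma\equiv1$ and $\xi\equiv1/2$. This is not incentive compatible, since the agent can play $(1,0)$ unnoticed. However, paying $1/2$ if $[X]_t=(1+\varepsilon)^2t$ for all $t$, and nothing otherwise, yields $3/4-\varepsilon$. No optimum exists, with or without randomisation.

## References

[1] G. A. Alvarez, I. Ekren, L. Huang. Principal-agent problems with adverse selection: a stochastic target problem formulation. arXiv:2605.01080.

[2] G. A. Alvarez, S. Nadtochiy. Optimal contract design via relaxation: application to the problem of brokerage fee for a client with private signal. arXiv:2307.07010.

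[3] K. Back. Insider trading in continuous time. *Rev. Financ. Stud.* 5, 1992.

[4] P. Billingsley. *Convergence of Probability Measures*, 2nd edition. Wiley, 1999.

[5] A. Bloedel, R. V. Krishna, B. Strulovici. Persistent private information revisited. Preprint.

[6] A. Bovo, T. De Angelis, S. Villeneuve. A continuous-time dynamic contracting problem with limited liability and finite horizon. arXiv:2609.18287.

[7] X. Chen, S. Qian, G. Qiao. Classical value function regularity in optimal contract design with quadratic effort cost. arXiv:2503.08503.

[8] A. Chiusolo, E. Hubert. A new approach to principal–agent problems with volatility control. Preprint, 2024.

[9] A. Chiusolo, E. Hubert, D. Possamaï, N. Touzi. Forcing and duality-corrected contracts for volatility control. arXiv:2607.27039.

[10] J. Cvitanić, D. Possamaï, N. Touzi. Dynamic programming approach to principal–agent problems. *Finance Stoch.* 22, 2018.

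[11] S. Di Tella, Y. Sannikov. Optimal asset management contracts with hidden savings. *Econometrica* 89, 2021.

[12] M. F. Djete. Stackelberg mean field games: convergence and existence results to the problem of principal with multiple agents in competition. Preprint, 2023.

[13] P. Dütting, T. Roughgarden, I. Talgam-Cohen. The complexity of contracts. *SIAM J. Comput.* 50, 2021.

[14] N. El Karoui, D. H. Nguyen, M. Jeanblanc-Picqué. Compactification methods in the control of degenerate diffusions: existence of an optimal control. *Stochastics* 20, 1987.

[15] N. El Karoui, S. Méléard. Martingale measures and stochastic calculus. *Probab. Theory Related Fields* 84, 1990.

[16] B. Holmström, P. Milgrom. Aggregation and linearity in the provision of intertemporal incentives. *Econometrica* 55, 1987.

[17] O. Kadan, P. Reny, J. Swinkels. Existence of optimal mechanisms in principal–agent problems. *Econometrica* 85, 2017.

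[18] R. Karandikar. On pathwise stochastic integration. *Stochastic Process. Appl.* 57, 1995.

[19] D. Kršek, D. Possamaï. Randomisation with moral hazard: a path to existence of optimal contracts. arXiv:2311.13278.

[20] A. Kyle. Continuous auctions and insider trading. *Econometrica* 53, 1985.

[21] D. Lacker. A general characterization of the mean field limit for stochastic differential games. *Probab. Theory Related Fields* 165, 2016.

[22] R. Liptser, A. Shiryaev. *Statistics of Random Processes I*, 2nd edition. Springer, 2001.

[23] K. Madarász, A. Prat. Sellers with misspecified models. *Rev. Econ. Stud.* 84, 2017.

[24] R. Myerson. Optimal coordination mechanisms in generalized principal–agent problems. *J. Math. Econom.* 10, 1982.

[25] S. Qian, G. Qiao. Regularity of a multidimensional principal-agent problem with separable effort costs. arXiv:2609.18770.

[26] Y. Sannikov. A continuous-time version of the principal–agent problem. *Rev. Econ. Stud.* 75, 2008.

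[27] J. Sung, J. Zhang, Z. Zhu. A general model for continuous time principal-agent problem under hidden action. arXiv:2607.17212.

[28] G. Tian. A theory of dynamic mechanism design with endogenous information and hidden actions. arXiv:2611.05692.

[29] N. Williams. Persistent private information. *Econometrica* 79, 2011.

## Appendix A. Supportive results on deviations

The true type $\theta$ is fixed in this appendix. Whenever deviation payoffs are considered, we assume $\xi\le k$ and $|\beta|\le K$, and write $D^K_\theta$ for their supremum. By monotone convergence, $D_\theta(\mathfrak p)$ is the supremum over $k$ and $K$ of the values $D^K_\theta$ computed with $\xi\wedge k$.

### A.1 Basic estimates

**Lemma A.1.** *(i) The function $\Psi_\theta$ is continuous and non-anticipative, and has polynomial growth.*

*(ii) Consider a strategy, a stopping time $\tau$, and an event $E\in\mathcal F_\tau$ on which $\pi=\pi_\circ$ after $\tau$. Then $\mathbb E[G_\theta(Z,0)\mathbf 1_E]\le\mathbb E[\Psi_\theta(\tau,Z)\mathbf 1_E]$.*

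*(iii) For every strategy against $\mathfrak c$ and every stopping time $\tau$ with finitely many values,*
$$V_\theta^{\rm A}(\mathfrak c)\ge\mathbb E\big[G_\theta(Z,\xi)\mathbf 1_{\{\tau=T\}}+\Psi_\theta(\tau,Z)\mathbf 1_{\{\tau<T\}}\big].$$

*Proof.* Let $t\le t'$. A system on $[t,T]$ restricts to $[t',T]$, and a system on $[t',T]$ extends to $[t,T]$ by adding independent noise. The inequalities of Doob and Gronwall give, uniformly in the system,
$$\mathbb E\|Z^{t,z}-Z^{t',z'}\|^2\le C\big(\|z_{\cdot\wedge t}-z'_{\cdot\wedge t'}\|^2+t'-t\big).$$
For $(t,z)$ in a compact set, these processes are tight with bounded moments. The maps $(t,z)\mapsto\mathbb E[G_\theta(Z^{t,z},0)]$ are therefore equicontinuous on compact sets. Together with Assumption 3.2, this gives (i).

In (ii), we may approximate $\tau$ from above and assume that it has finitely many values. For both (ii) and (iii), split $\{\tau<T\}$, up to an event of small probability, into finitely many events $E_l\in\mathcal F_{t_l}$. On $E_l$, we require that $\tau=t_l$ and that $Z_{\cdot\wedge\tau}$ is close to a fixed path $z_l$.

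Conditionally on $E\cap E_l$, the noise and actions after $t_l$ form a system for $\Psi_\theta(t_l,z_l)$. This gives (ii). For (iii), take an independent, nearly optimal system for each $\Psi_\theta(t_l,z_l)$. Define a new strategy that renounces payments at $\rho\wedge\tau$ and freezes the messages at $\tau$. On $E_l$, it uses the noise and actions of that system after $t_l$. On the remaining small event, it uses any action. In both cases, equicontinuity makes the errors arbitrarily small. ∎

Under $\mathbb Q$, the laws of $Z$ are tight with bounded moments. The moments of $L$ and $1/L$ are bounded in terms of $K$. Uniform integrability therefore gives the following principle.

**(S)** Consider two sequences of deviations, possibly against different plans, but on the same spaces and with the same $\tau$ and $\xi$. Suppose that $\|Z-\bar Z\|+|\log L-\log\bar L|\to0$ in probability. Then the difference of their payoffs tends to $0$, and their outcomes have the same weak limits.

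For two solutions of (3.2) with the same plan, the inequalities of Doob and Gronwall give
$$\mathbb E\big[\|Z-\bar Z\|^2+|\log L-\log\bar L|^2\big]\le C_K\,\mathbb E\Big[\|B'-\bar B'\|^2+\int_0^T\!\!\Big(|\beta_t-\bar\beta_t|^2+\int_U\upsilon(\operatorname{dist}(\alpha_t,\bar\alpha_t))^2\,dm_t\Big)dt\Big].\tag{A.1}$$

### A.2 Laws of plans

Fix a dense sequence $(\varphi_i)$ in $C(U)$. The data of a plan are
$$\omega:=\big(m_t(du)dt,\ (M(\varphi_i))_i,\ B,\ \xi\big).$$
This is a random element of the Polish space $\Omega^c:=\mathcal M\times(\mathcal C^d)^{\mathbb N}\times\mathcal C^{d'}\times\Xi$, where $\mathcal M$ is the compact space of measures on $[0,T]\times U$ with Lebesgue first marginal. We call its distribution $\mathscr L$ the *law* of the plan, and set $\bar m(du):=\mathbb E\int_0^Tm_t(du)dt$.

**Lemma A.2.** *Every weak limit of laws of plans is the law of a plan on $\Omega^c$ whose filtration is generated by $(m,M,B)$, with $\xi$ added at time $T$. We call this the canonical plan.*

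*Proof.* The processes $M(\varphi_i)$ and $B$ have uniformly bounded moments. Their martingale property and their covariations, such as $\iint\varphi_i\varphi_j\,dm_t\,dt$, therefore pass to the limit in the natural filtration. By continuity of the paths, they survive augmentation and the addition of $\xi$ at time $T$. The measure $m$ has a predictable disintegration, obtained by differentiating from the left. Finally,
$$\mathbb E|M_T(\varphi_i)-M_T(\varphi_j)|^2=d\;\bar m[|\varphi_i-\varphi_j|^2].$$
Hence $M$ extends to $L^2(\bar m)$, and $\Delta\mapsto M(\mathbf 1_\Delta)$ is a martingale measure with intensity $m$. ∎

A *realisation* of $\mathscr L$ is a filtered space $(\Omega,\mathbb G,\mathbb Q)$ carrying a plan with law $\mathscr L$ and a Brownian motion $B'$ independent of $\omega$. Deviations and $D^K_\theta$ are defined on any realisation.

Let $\mathcal N_t\subset\mathcal G_{t-}$ be the $\sigma$-algebra generated by $(m,M,B,B')$ on $[0,t]$. The realisation is *faithful* if, for every $t\in(0,T)$, $\mathcal G_{t-}$ and $(\omega,B')$ are conditionally independent given $\mathcal N_t$. The product of the canonical plan with the Wiener space of $B'$ is faithful. It remains so if independent Brownian motions are added.

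### A.3 Elementary deviations

Let $\mathcal A$ be the algebra of Borel subsets of $U$ whose boundary is $\bar m$-null. It contains partitions of arbitrarily small mesh.

An *elementary deviation* is given by a grid $0=t_0<\dots<t_N=T$, a finite menu $\mathsf E$, and $\mathcal G_{t_i-}$-measurable choices $\chi_i\in\mathsf E$. Each item of the menu specifies an $\mathcal A$-simple map $U\to A$, a vector of norm at most $K$, and whether to stop. On $(t_i,t_{i+1}]$, the pair $(\alpha,\beta)$ is read from $\chi_i$. The time $\tau$ is the first $t_i$ at which $\chi_i$ says to stop, and $T$ if there is none.

**Lemma A.3.** *In every realisation, $D^K_\theta$ is the supremum over elementary deviations.*

*Proof.* The sets $E\times(s,t]\times\Delta$, with $E\in\mathcal G_{s-}$ and $\Delta\in\mathcal A$, generate the product of the predictable $\sigma$-algebra and $\mathcal B(U)$. Hence any $(\alpha,\beta)$ is a limit of elementary pairs, in measure for $d\mathbb Q\,dt\,m_t(du)$. The payoffs converge by (A.1) and (S).

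Next, replace $\tau$ by the first grid point strictly after it, capped at $T$. The event that this point is $t_i<T$ lies in $\mathcal G_{t_i-}$. As the mesh vanishes, the payoffs converge by Lemma A.1(i) and dominated convergence. ∎

**Lemma A.4.** *Consider either compliance, or an elementary deviation for $\mathscr L$ with deterministic choices.*

*(i) The pair $(Z,L)$ is a.s. a Borel function of $(\omega,B')$ that does not depend on the realisation of $\mathscr L$.*

*(ii) If $\mathscr L^n\to\mathscr L$, the laws of $(\omega,B',Z,L)$, computed with the same behaviour, converge weakly.*

*Proof.* Refine the grid into intervals $I_i$. Refine the cells of the menu into a partition $(\Delta_l)\subset\mathcal A$, and pick $u_l\in\Delta_l$. Consider the Euler scheme for $(X,S,\log L)$ in (3.2), with coefficients frozen at the left end-point of $I_i$ and at $u_l$, and with linear interpolation. By Assumption 3.1 and Gronwall's inequality, its $L^2$ error vanishes with the two meshes, uniformly over all plans.

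The scheme is a continuous function of $(B,B')$ and of the finitely many variables $m(I_i\times\Delta_l)$ and $M(I_i\times\Delta_l)$. Replace each $\mathbf 1_{\Delta_l}$ by some $\varphi_j$. Under $\mathscr L^n$, the mean square error in these variables is at most $C\,\bar m^n[|\mathbf 1_{\Delta_l}-\varphi_j|^2]$. Since $\partial\Delta_l$ is $\bar m$-null, this tends to $C\,\bar m[|\mathbf 1_{\Delta_l}-\varphi_j|^2]$, which can be made arbitrarily small.

Thus, for every $\varepsilon>0$, there is a continuous function of $(\omega,B')$ that is within $\varepsilon$ of $(Z,L)$ with probability at least $1-\varepsilon$. This holds in every realisation of $\mathscr L$, and of $\mathscr L^n$ for large $n$. Both claims follow; see [4, Theorem 3.2]. ∎

**Lemma A.5.** *(i) All faithful realisations of $\mathscr L$ have the same value $D^K_\theta(\mathscr L)$. Every other realisation has at least this value.*

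*(ii) If $\mathscr L^n\to\mathscr L$, then $D^K_\theta(\mathscr L)\le\liminf_nD^K_\theta(\mathscr L^n)$.*

*Proof.* Fix a grid and a menu. For $\mathbf e\in\mathsf E^N$, let $Y_N(\mathbf e)$ be the integrand of (3.3) for the deterministic choices $\mathbf e$. By locality of stochastic integrals, random choices $\chi$ have payoff $\mathbb E[Y_N(\chi)]$. The best such payoff is $Y_0$, where
$$Y_i(e_0,\dots,e_{i-1}):=\max_{e_i\in\mathsf E}\mathbb E\big[Y_{i+1}(e_0,\dots,e_i)\,\big|\,\mathcal G_{t_i-}\big].$$
By Lemma A.4(i), $Y_N(\mathbf e)$ is a fixed function of $(\omega,B')$. In a faithful realisation, backward induction shows that each conditional expectation may be taken given $\mathcal N_{t_i}$. The optimal choices can then be taken $\mathcal N_{t_i}$-measurable. They can be used in any realisation, with the same payoff. With Lemma A.3, this proves (i).

For (ii), take such choices $\chi_i$ under $\mathscr L$. Approximate the vectors $(\mathbf 1_{\{\chi_i=e\}})_{e\in\mathsf E}$ in $L^1$ by probability vectors $(f_i(e))_{e\in\mathsf E}$ that are continuous functions of $(m,M,B,B')$ on $[0,t_i]$. Then
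$$\sum_{\mathbf e}\mathbb E\Big[Y_N(\mathbf e)\prod_if_i(e_i)\Big]\tag{A.2}$$
approximates $Y_0$. By Lemma A.4(ii) and uniform integrability, the value of (A.2) under $\mathscr L^n$ converges to its value under $\mathscr L$. Drawing the choices with independent uniform variables shows that the former is an average of deviation payoffs. It is therefore at most $D^K_\theta(\mathscr L^n)$. ∎

## Appendix B. Proofs of Propositions 4.1 and 4.3

*Proof of Proposition 4.1.* The martingales $M(\varphi_i)$ and $B$ have uniformly bounded rates of quadratic variation, so their laws are tight. With $L$ the compliance density, the Cauchy–Schwarz inequality gives
$$\mathbb Q^n[\xi>k]\le\mathbb E^{\mathbb Q^n}[1/L]^{1/2}\,\nu_\theta^n[\xi>k]^{1/2}.$$
So $\xi$ is tight too. Along a subsequence, the laws of the plans $\mathfrak p^n_\theta$ converge for every $\theta$. Let $\mathfrak p_\theta$ be the canonical plans of the limits.

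By Lemma A.4(ii) and uniform integrability of $L$, the compliance outcomes converge, and they do so boundedly. Applying Lemma A.5 with $\xi\wedge k$, and taking the supremum over $k$ and $K$, gives
$$D_\theta(\mathfrak p_{\theta'})\le\liminf_nD_\theta(\mathfrak p^n_{\theta'}).$$
Feasibility follows from (4.1). ∎

*Proof of Proposition 4.3.* Take the equilibrium strategy of type $\theta'$. Girsanov's theorem gives an equivalent measure $\mathbb Q$ under which $(W^0,B)$ is a Brownian motion, where $W^0:=W+\int\lambda_{\theta'}\,dt$. Define $\mathfrak p_{\theta'}$ on this space by
$$m_t=\delta_{u_t},\qquad M(du,dt)=\delta_{u_t}(du)\,dW^0_t,$$
together with $B$ and the realised payment $\xi$. By pathwise uniqueness, compliance reproduces the original outcome.

Now let $(\alpha,\beta,\tau)$ be an elementary deviation of type $\theta$. Under $L\mathbb Q$, the pair
$$\Big(W^0-\int\lambda_\theta\big(t,Z,\gamma_t,\pi_t,\alpha_t(u_t)\big)dt,\ B'\Big)$$
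is a Brownian motion. The processes $X$, $R$, $\gamma$, $\pi$ and the time $\rho$ are unchanged. With the hidden action $\alpha_t(u_t)$, they form a strategy of type $\theta$ against $\mathfrak c$. Lemma A.1(iii) bounds the payoff of the deviation by $V^{\rm A}_\theta(\mathfrak c)$. Lemma A.3 and truncation of $\xi$ then give $D_\theta(\mathfrak p_{\theta'})\le V_\theta^{\rm A}(\mathfrak c)$. ∎

## Appendix C. Approximation by ordinary contracts

### C.1 Truth-telling by steering

**Lemma C.1.** *The compliance outcome of a plan is a weak limit of outcomes of deviations with $\alpha_t(u)=a$ and $\tau=T$. Each $\beta$ can be taken bounded and constant on the intervals of a dyadic grid, with values that are Borel functions of $(B,B')$ up to the left end-point.*

*Proof.* For $\kappa>0$, set
$$H_t:=\int_0^t\tanh(\kappa s)\,dB_s,\qquad\beta^\kappa:=\kappa(B'-H),\qquad\Lambda:=\mathcal E\Big(\int\beta^\kappa\cdot dB\Big).$$
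The drift $\beta^\kappa$ has linear growth in the path of $(B,B')$, so $\mathbb Q^\kappa:=\Lambda\mathbb Q$ is a probability measure. Under it, $B'$ and $\tilde B:=B-\int\beta^\kappa dt$ are independent Brownian motions.

The process $O:=B+\kappa\int H\,dt$ satisfies
$$dO=\kappa B'dt+d\tilde B,\qquad dH=\tanh(\kappa t)(dO-\kappa H\,dt).$$
The second equation is the Kalman–Bucy filter for $B'$ given $O$ [22, Chapter 10]. Hence $B'_t-H_t$ is centred with variance $\tanh(\kappa t)/\kappa$ in each coordinate. Moreover, the innovation $O-\kappa\int H\,dt=B$ is a Brownian motion in its own filtration under $\mathbb Q^\kappa$.

This has two consequences. First, $\mathbb E^{\mathbb Q}[\Lambda\,|\,B]=1$. Since $\Lambda$ is a function of $(B,B')$ and $B'$ is independent of the plan, $\mathbb Q^\kappa$ and $\mathbb Q$ agree on the $\sigma$-algebra of the plan. Second,
$$B'_t-B_t=(B'_t-H_t)-\int_0^t(1-\tanh\kappa s)\,dB_s$$
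has variance $O(1/\kappa)$. Both $B$ and $B'$ have the Wiener law, so their difference is tight with bounded moments. Therefore $\mathbb E^{\mathbb Q^\kappa}\|B'-B\|^2\to0$.

Let $(Z,L)$ correspond to compliance, and let $(Z',L')$ solve (3.2) with signal $B'$, $\alpha_t(u)=a$ and $\beta=0$. Since $M$ is orthogonal to $B$, it remains a martingale measure under $\mathbb Q^\kappa$, and (A.1) holds under this measure. For bounded continuous $f$, as $\kappa\to\infty$,
$$\mathbb E^{\mathbb Q}[\Lambda L'f(Z',\xi)]=\mathbb E^{\mathbb Q^\kappa}[Lf(Z,\xi)]+o(1)=\mathbb E^{\mathbb Q}[Lf(Z,\xi)]+o(1).$$

Finally, for fixed $\kappa$, discretise $\beta^\kappa$ on dyadic grids and project it on large balls. This leaves $(Z',L')$ unchanged. The resulting densities converge to $\Lambda L'$ in probability, and hence in $L^1$ by Scheffé's lemma. ∎

### C.2 Proof of Proposition 4.4

By Lemmas A.4 and A.5, we may assume that the plans are canonical. Fix $\varepsilon>0$ and a metric for weak convergence. For each $\theta$, Lemma C.1 gives a drift $\beta^\theta$ whose outcome is within $\varepsilon$ of $\nu_\theta$. Let $K$ be a common bound for these drifts.

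**Step 1: finitely many recommendations.** Partition $U$ into non-empty Borel sets $U_1,\dots,U_J$ of diameter at most $\delta$, and pick $u_j=(\gamma_j,\pi_j,a_j)\in U_j$. After adding independent Brownian motions to a given plan, we can write
$$M(U_j)=\int\sqrt{m_t(U_j)}\,dW^j_t,$$
where $\mathbf W:=(W^1,\dots,W^J,B)$ is a Brownian motion.

Choose a dyadic grid $(t_l)_{l\le N}$, common to all types, and $\mathcal F_{t_l}$-measurable probability vectors $w_l$. We require that they have positive entries and finitely many values, and that $w_0$ is deterministic. By density of elementary processes, we can arrange that the process equal to $w_l$ on $(t_l,t_{l+1}]$ satisfies
$$\mathbb E\int_0^T\sum_j\Big|\sqrt{w^j_t}-\sqrt{m_t(U_j)}\Big|^2dt\le\delta^2 .$$
Define a *finite plan* with intensity $\sum_jw^j_t\delta_{u_j}$, martingale measure $\sum_j\delta_{u_j}(du)\sqrt{w^j_t}\,dW^j_t$, and the same $(B,\xi)$. Let $\mathscr L_\theta$ be the law of the finite plan obtained from $\mathfrak p_\theta$.

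A deviation against the finite plan defines one against the original plan, by using $\alpha_t(u_j)$ on all of $U_j$. We have $\sum_j|w^j-m(U_j)|\le2\big(\sum_j|\sqrt{w^j}-\sqrt{m(U_j)}|^2\big)^{1/2}$. The inequalities of Doob and Gronwall therefore bound the $L^2$ distance between the two pairs $(Z,\log L)$ by $C_K(\delta+\upsilon(\delta))$, uniformly over deviations. The same bound holds when $\alpha_t(u)=a$ is used against both plans.

The enlarged space is a faithful realisation of the original plan. By (S) and Lemma A.5(i), we can fix $\delta$ such that
$$D^K_\theta(\mathscr L_{\theta'})\le D_\theta(\mathfrak p_{\theta'})+\varepsilon\qquad\text{for all }\theta,\theta',\tag{C.1}$$
and such that the deviation $(a,\beta^\theta,T)$ against $\mathscr L_\theta$ has outcome within $2\varepsilon$ of $\nu_\theta$.

The increments of $\mathbf W$ after $t_l$ are independent of $(w_0,\dots,w_l,\mathbf W_{\cdot\wedge t_l})$. Conditional quantile functions therefore give Borel maps $\phi^\theta_l$ with the following property. If $\mathbf W$ is a Brownian motion and $\eta_1,\dots,\eta_N$ are independent uniform variables, independent of $\mathbf W$, then
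$$w_l=\phi^\theta_l(w_0,\dots,w_{l-1},\mathbf W_{\cdot\wedge t_l},\eta_l),\qquad\xi=\phi^\theta_N(w_0,\dots,w_{N-1},\mathbf W,\eta_N)\tag{C.2}$$
generate a finite plan with law $\mathscr L_\theta$.

**Step 2: unfolding a path.** Let $h=T2^{-n}$ be finer than all previous grids, and put $s_i=ih$. Suppose that a weight vector $w$ is attached to the cell $(s_i,s_{i+1}]$. Cut the cell into $J$ *working slots* $I_{i,j}$ of lengths $(1-h/T)w^jh$, followed by $d'+1$ *idle slots* of equal length.

To *unfold* a $d$-dimensional path, take its increments over each slot, stretch them to the whole cell by Brownian scaling, and concatenate over the cells. This produces three objects:

- $J$ paths in $\mathbb R^d$, from the working slots;
- one path in $\mathbb R^{d'}$, from the first coordinates on the first $d'$ idle slots;
- for each $l\ge1$, a number in $(0,1)$, obtained by applying the Gaussian distribution function to the normalised increment of the first coordinate over the last slot before $t_l$.

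Suppose that $(W,B)$ is an $\mathbb F$-Brownian motion and that the weights of cell $i$ are $\mathcal F_{s_i}$-measurable. Unfold $W$ into $(\tilde W^j)_j$, $\tilde W^\circ$ and $(\eta_l)_l$. Define $\mathbb G$ by $\mathcal G_T:=\mathcal F_T$ and
$$\mathcal G_t:=\mathcal F_{s_i}\vee\sigma\big((\tilde W^j)_j,\tilde W^\circ,B\text{ on }[s_i,t]\big),\qquad s_i\le t<s_{i+1}.$$
Given $\mathcal F_{s_i}$, the slots are fixed and disjoint. Consequently:

**(U)** The process $((\tilde W^j)_j,\tilde W^\circ,B)$ is a $\mathbb G$-Brownian motion. Each $\eta_l$ is uniform, $\mathcal G_{t_l}$-measurable and independent of $\mathcal G_{t_l-}$.

**Step 3: the contract.** Messages lie in $\mathbb R\times\mathbb R^{d'}$. The first component at time $0$ announces a type $\hat\theta$. The second component at time $s_i$, projected on the ball of radius $K$, defines $\beta$ on $(s_i,s_{i+1}]$.

The principal proceeds recursively. On $(t_l,t_{l+1}]$ she uses weights $\hat w_l$. She prescribes $u^*=(\gamma^*,\pi^*,a^*)$, equal to $u_j$ on working slot $j$ and to $u_1$ on idle slots. She computes $\int\sigma^{-1}(t,X,\gamma^*_t)\,dX_t$ pathwise and unfolds it into $(\hat W^j)_j$, $\hat W^\circ$ and $(\hat\eta_l)_l$. She sets
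$$\hat B:=\hat W^\circ+\int\beta\,dt,\qquad\hat{\mathbf W}:=((\hat W^j)_j,\hat B),$$
and obtains the next weights, and finally $\hat\xi$, from (C.2) with type $\hat\theta$.

The contract $\mathfrak c^h$ pays $\pi^*_t$ as long as
$$[X]_s=\int_0^s\sigma\sigma^\top(r,X,\gamma^*_r)\,dr\quad\text{for all rational }s\le t,\tag{C.3}$$
and $\pi_\circ$ afterwards. It pays $\hat\xi$ if (C.3) holds for $t=T$, and $0$ otherwise. By Karandikar's theorem, applied to stopped paths, this is a contract in the sense of Definition 3.4.

**Step 4: from a strategy to a deviation.** Take any strategy of type $\theta$, on a space $(\Omega,\mathbb F,\mathbb P)$. By conditioning on $\mathcal F_0$-events, we may assume that $\hat\theta$ is deterministic. Let $\tau$ be the minimum of $\rho$ and the infimum of the times at which (C.3) fails. By Assumption 3.1(ii), $(\gamma,\pi)=(\gamma^*,\pi^*)$ a.e. before $\tau$.

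Keep $(W,B,a,R)$ and solve (3.1) again, cell by cell, using the prescribed $(\gamma^*,\pi^*)$ throughout. From now on, $Z$ and all hatted quantities refer to this solution. It agrees with the original one up to $\tau$. By Lemma A.1(ii), the original payoff is at most
$$\mathbb E\big[G_\theta(Z,\hat\xi)\mathbf 1_{\{\tau=T\}}+\Psi_\theta(\tau,Z)\mathbf 1_{\{\tau<T\}}\big].\tag{C.4}$$

Unfold the true noise $W$ with the weights $\hat w$, and let $\mathbb G$ be as in Step 2. Define $\alpha^j$ on cell $i+1$ as the action $a$ on the slot $I_{i,j}$, stretched linearly in time. On the first cell, put $\alpha^j=a_j$. Because of this delay, $\alpha^j$ is $\mathbb G$-predictable, and so is $\beta$. The first grid point $\bar\tau\ge\tau$ is a $\mathbb G$-stopping time.

Now construct $\bar Z=(\bar X,B,\bar S)$, successively on the intervals $(t_l,t_{l+1}]$, from
$$
\begin{aligned}
d\bar W^j&=d\tilde W^j+\sqrt{\bar w^j}\,\lambda_\theta(t,\bar Z,\gamma_j,\pi_j,\alpha^j_t)\,dt,&d\bar B&=d\tilde W^\circ+\beta_t\,dt,\\
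d\bar X&=\sum_j\sqrt{\bar w^j}\,\sigma(t,\bar X,\gamma_j)\,d\bar W^j,&d\bar S&=\sum_j\bar w^j\mu_\theta(t,\bar Z,\gamma_j,\pi_j,\alpha^j_t)\,dt .
\end{aligned}
$$
The weights $\bar w_l$ and the payment $\bar\xi$ are given by (C.2), with type $\hat\theta$ and inputs $\bar{\mathbf W}:=((\bar W^j)_j,\bar B)$ and $\eta$.

Let $\mathbb Q$ be the Girsanov measure under which $(\bar{\mathbf W},B)$ is a $\mathbb G$-Brownian motion. Its density process is continuous, so each $\eta_l$ remains uniform and independent of $\mathcal G_{t_l-}$. We have thus built a realisation of $\mathscr L_{\hat\theta}$, with true signal $B$.

This realisation is faithful. Indeed, the weights are positive, so $\mathcal N_t$ determines $(\bar{\mathbf W},B)_{\cdot\wedge t}$ and the $\bar w_l$ with $t_l<t$. By (C.2), the plan and the signal are functions of these variables, of the Brownian increments after $t$, and of the $\eta_l$ with $t_l\ge t$. The last two families are jointly independent of $\mathcal G_{t-}$.

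Moreover, $\mathbb P=L\mathbb Q$ for the deviation $(\alpha,\beta,\bar\tau)$ with $\alpha_t(u_j)=\alpha^j_t$. Hence
$$\mathbb E\big[G_\theta(\bar Z,\bar\xi)\mathbf 1_{\{\bar\tau=T\}}+\Psi_\theta(\bar\tau,\bar Z)\mathbf 1_{\{\bar\tau<T\}}\big]\le D^K_\theta(\mathscr L_{\hat\theta}).\tag{C.5}$$

**Step 5: the two systems stay close.** Let $h\to0$, with an arbitrary strategy for each $h$. We claim that
$$\|Z-\bar Z\|+|\hat\xi-\bar\xi|\to0\quad\text{in }\mathbb P\text{-probability.}\tag{C.6}$$
Let $\varsigma$ be the first $t_l<T$ with $\hat w_l\ne\bar w_l$, or $T$ if there is none. Below, $o(1)$ is meant in $L^2(\mathbb P)$, uniformly in the cell. Since the coefficients are bounded, the moduli of continuity of $Z$ and $\bar Z$ at scale $2h$ are $o(1)$.

Consider a cell $i$ before $\varsigma$, other than the last cell of $[0,T]$, and let $w$ be its weight vector. For $f\in\{\sigma\lambda_\theta,\mu_\theta,\lambda_\theta\}$, a change of variables gives
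$$\int_{I_{i,j}}f(t,Z,\gamma_j,\pi_j,a_t)\,dt=w^j\int_{s_{i+1}}^{s_{i+2}}f(s_i,Z,\gamma_j,\pi_j,\alpha^j_t)\,dt+h\,o(1).\tag{C.7}$$
By the definition of unfolding,
$$\int_{I_{i,j}}\sigma(t,X,\gamma_j)\,dW_t=\sqrt{w^j}\,\sigma(s_i,X,\gamma_j)\big(\tilde W^j_{s_{i+1}}-\tilde W^j_{s_i}\big)+\sqrt h\,o(1).\tag{C.8}$$
The errors in (C.8) are martingale differences for $(\mathcal F_{s_i})$. The idle slots contribute errors of the same two kinds.

Replace $Z$ by $\bar Z$ on the right-hand sides. Up to such errors, (C.7) becomes the $j$-th drift term of $\bar Z$ on cell $i+1$, and (C.8) becomes its $j$-th martingale term on cell $i$. This matching fails only next to the dates $t_l$ and the current date. Those cells contribute $O(Nh)$ to the drift and $O(\sqrt h)$ to the martingale part.

Set $e_i:=\mathbb E\max_{i'\le i}|Z_{s_{i'}\wedge\varsigma}-\bar Z_{s_{i'}\wedge\varsigma}|^2$. The Lipschitz property and Doob's inequality give
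$$e_i\le o(1)+Ch\sum_{i'<i}e_{i'}.$$
By Gronwall's inequality, $\sup_{t\le\varsigma}|Z_t-\bar Z_t|=o(1)$.

The drift of $\hat W^j$ over cell $i$ is $(h/|I_{i,j}|)^{1/2}\int_{I_{i,j}}\lambda_\theta\,dt$. By (C.7), it matches the drift of $\bar W^j$ over cell $i+1$ in the same way. The idle slots have length $O(h^2)$, so $\|\hat B-\bar B\|=O(\sqrt h)$ and $|\hat\eta_l-\eta_l|=O(h)$. Thus
$$\sup_{t\le\varsigma}|\hat{\mathbf W}_t-\bar{\mathbf W}_t|+\max_l|\hat\eta_l-\eta_l|=o(1).\tag{C.9}$$

Let $\mathfrak m$ be the product of the Wiener law and $N$ uniform laws. The law of $(\bar{\mathbf W},\eta)$ has a density bounded in $L^2(\mathfrak m)$, because $\mathbb P=L\mathbb Q$. The same holds for $(\hat{\mathbf W},\hat\eta)$. To see this, first change measure so that $W+\int\lambda_\theta\,dt$ is an $\mathbb F$-Brownian motion, and apply (U) to it. Then remove the drift $\beta$ from $\hat B$ by a second change of measure. Both densities have bounded moments of all orders.

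On $\{\varsigma\ge t_l\}$, the earlier weights of the two systems agree, and they take finitely many values. By (C.9) and Lemma 2.2, the two evaluations of $\phi^{\hat\theta}_l$ differ on this event by a quantity that tends to $0$ in probability. For $l<N$, these evaluations lie in a fixed finite set, so $\mathbb P[\varsigma=t_l]\to0$. For $l=N$, we obtain $\hat\xi-\bar\xi\to0$. This proves (C.6).

**Step 6: conclusion.** We have $0\le\bar\tau-\tau\le h$. On $\{\tau<T=\bar\tau\}$, we also have $\Psi_\theta(T,\bar Z)=G_\theta(\bar Z,0)\le G_\theta(\bar Z,\bar\xi)$. By (C.6), Lemma A.1(i) and uniform integrability, (C.4) exceeds the left-hand side of (C.5) by at most $o(1)$. The strategies were arbitrary, so (C.1) gives
$$\limsup_{h\to0}V^{\rm A}_\theta(\mathfrak c^h)\le\max_{\theta'}D_\theta(\mathfrak p_{\theta'})+\varepsilon .$$

It remains to exhibit the strategies. On a Brownian space, let type $\theta$ announce $\theta$, play the prescribed $(\gamma^*,a^*)$ and never renounce. At each $s_i$, he sends the value of $\beta^\theta$ computed from $(\bar B,B)$, where $\bar B=\tilde W^\circ+\int\beta\,dt$. This is well defined recursively, because both paths up to $s_i$ are $\mathcal F_{s_i}$-measurable.

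The deviation of Step 4 is then exactly $(a,\beta^\theta,T)$ against $\mathscr L_\theta$. Its outcome depends only on the law of the finite plan, and is within $2\varepsilon$ of $\nu_\theta$ by Step 1. By (C.6), the outcome of the strategy is within $3\varepsilon$ of $\nu_\theta$ for small $h$. Letting $\varepsilon\to0$ along a diagonal sequence completes the proof. ∎
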